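# A short proof of the embedding theorem for pseudoconvex domains in Banach spaces

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and its background

All spaces are complex. An open set $\Omega$ in a Banach space is *pseudoconvex* if its intersections with finite-dimensional subspaces are pseudoconvex. A submanifold is *direct* if, in suitable local holomorphic coordinates, it is a complemented subspace.

**Theorem 1.** *Let $\Omega$ be a pseudoconvex open subset of a Banach space $X$. Suppose that*

* **(U)** *$X$ has an unconditional basis, or*
* **(L)** *$X$ is a separable $L^p$ space, $1\le p<\infty$.*

*Then $\Omega$ is biholomorphic to a closed direct submanifold of a Banach space $Y$, where $Y$ has an unconditional basis in case (U) and is a separable $L^p$ space in case (L).*

**Previous results.** Lempert [L2] proved case (U) with $Y$ merely separable. Zerhusen [Z] proved Theorem 1, with $p>1$ in case (L). Both first dominate an arbitrary locally bounded function by the norm of a holomorphic map. Zerhusen's proof uses:

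* the infinite-dimensional Runge theorem of Lempert and Josefson [L1, J];
* Lempert's exhaustion and approximation theorems for ball bundles [L2];
* a tensor norm of Grecu and Ryan, and two constructions with infinite tensor power series;
* a local-to-global principle, followed by an argument with nested balls.

As I recall it, later work of Patyi [P] obtains domination under weaker hypotheses on $X$, but does not provide the target spaces required here. I know of no simpler proof of Theorem 1 than that in [Z]. I could not search the literature, and references other than [Z] are from memory.

**What is new.** We prove Theorem 1 without any of the four ingredients above. The only substantial results we quote are textbook theorems in $\mathbb C^n$. Each component of our map is a single monomial in the tail of the basis expansion, with a finite-dimensional coefficient. The monomial is already entire, so only the coefficient needs to be approximated, and the ordinary Oka–Weil theorem suffices for that.

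The analytic argument uses only a Schauder basis. It therefore covers $L^1[0,1]$, which [Z] does not. Section 4, which is not needed for Theorem 1, also recovers the general domination theorem of [Z].

**Borrowed ideas.** Taking the graph of a map whose components are large on successive shells comes from [L2]. Tensor powers and $\ell^p$-sums are used in [Z]. Lemma 1 adapts the dimension-by-dimension method of Gruman and Kiselman [GK]. Lemma 2 is a weak form of Bremermann's approximation theorem [B], with the classical Hartogs series argument. Both lemmas are proved in full.

## 2. Standard tools

We abbreviate plurisubharmonic to psh. For a pseudoconvex open set $D\subset\mathbb C^n$ we use the following facts [H, Theorems 2.6.7, 4.3.2, 4.3.4].

* **(A)** If $D\ne\mathbb C^n$, then $-\log\operatorname{dist}(\cdot,\mathbb C^n\setminus D)$ is psh on $D$, for any norm.
* **(B)** (Oka–Weil.) If $v$ is continuous and psh on $D$ and $K=\{v\le1\}$ is compact, then every function holomorphic near $K$ is a uniform limit on $K$ of functions in $\mathcal O(D)$.
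* **(C)** If $L\subset D$ is compact, $b\in D$, and $v(b)>\max_Lv$ for some continuous psh $v$ on $D$, then $|F(b)|>\max_L|F|$ for some $F\in\mathcal O(D)$.

**Target spaces.** In case (L), call a space *admissible* if it is a separable $L^p$ space. In case (U), put $p=1$ and call a space *admissible* if it has a finite or infinite basis such that the norm is nondecreasing in the moduli of the coordinates. Such a basis is unconditional. In this case we make $X$ admissible by passing to the equivalent norm $\sup_{|\theta_i|\le1}\|\sum\theta_ix_ie_i\|$.

In both cases $\mathbb C$ is admissible. So are finite and countable $\ell^p$-sums of admissible spaces: take the disjoint union of the measure spaces or of the bases.

For admissible $V,W$ there is a bilinear map $\otimes$ from $V\times W$ to an admissible space such that
$$\|v\otimes w\|=\|v\|\,\|w\|.$$
In case (L), separability lets us take the measures $\sigma$-finite, and we use $v(s)w(t)\in L^p(\mu\times\nu)$. This space is separable because such products span a dense subspace. In case (U), with bases $(e_i)$ and $(e'_j)$, complete the finitely supported matrices in the norm
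$$\|(a_{ij})\|=\Big\|\sum_i\big\|\sum_j a_{ij}e'_j\big\|_W\,e_i\Big\|_V .$$
This norm is nondecreasing in each $|a_{ij}|$, so the matrix units form a basis of the required kind. Put $v\otimes w=(v_iw_j)$. Longer products are formed from left to right.

## 3. Proof of Theorem 1

### Step 1. An exhaustion

In both cases $X$ has a Schauder basis. Let $\pi_n$ be the projection onto the span $X_n$ of the first $n$ basis vectors, with $\pi_n=\mathrm{id}$ if $n\geq\dim X$. The $\pi_n$ are uniformly bounded and tend pointwise to the identity. Put
$$D_n=\Omega\cap X_n,\qquad d(x)=\min\{e^{-\|x\|},\ \operatorname{dist}(x,X\setminus\Omega)\}.$$
The function $d$ is 1-Lipschitz on $X$, at most 1, and positive exactly on $\Omega$. For $\varepsilon>0$, the set $\{z\in X_n:d(z)\ge\varepsilon\}$ is compact.

Moreover, $-\log d$ is psh on $D_n$. Indeed, it is continuous, and it is the supremum of $\|x\|$ and the functions $-\log\operatorname{dist}(x,Z\setminus\Omega)$, where $Z\supset X_n$ runs over the finite-dimensional subspaces not contained in $\Omega$. These functions are psh by (A).

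For $n\geq1$ define the affine map
$$T_n(x)=(x-\pi_nx,\ 1/n)\in X\oplus_p\mathbb C .$$
The $T_n$ are uniformly Lipschitz and tend pointwise to $0$. Hence, for each $\varepsilon>0$, every point of $\Omega$ has a neighborhood $U$ and an index $n_0$ such that
$$\|T_n(x)\|\le\varepsilon\, d(x)\qquad(x\in U,\ n\ge n_0).\tag{1}$$
The sets
$$E_N=\{x\in\Omega:\ \|T_n(x)\|\le d(x)/4\ \text{ for all }n\ge N\}$$
increase with $N$, and their interiors cover $\Omega$ by (1). Also $E_1=\emptyset$. Since $d$ is 1-Lipschitz,
$$\tfrac1n\le\tfrac34d(x)\le d(\pi_nx)\le\tfrac54d(x)\qquad(x\in E_N,\ n\ge N).\tag{2}$$

### Step 2. Passing from $D_N$ to $\Omega$

Write $\ell^p_m$ for $\mathbb C^m$ with the $\ell^p$ norm.

**Lemma 1.** *For every holomorphic $g:D_N\to\ell^p_m$ and every $\varepsilon>0$, there is a holomorphic $G:\Omega\to\ell^p_m$ with $\|G-g\circ\pi_N\|\le\varepsilon$ on $E_N$.*

*Proof.* For $n>N$ let
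$$K_n=\Big\{z\in D_n:\ \frac{\max\{1/n,\ \frac32\|z-\pi_{n-1}z\|\}}{d(z)}\le1\Big\}.$$
This set is compact, and the quotient defining it is psh because its logarithm is. On $K_n$ we have $\|z-\pi_{n-1}z\|<d(z)$, so $\pi_{n-1}K_n\subset D_{n-1}$. Starting with $g_N=g$, we can therefore apply (B) to each coordinate and successively choose holomorphic maps $g_n:D_n\to\ell^p_m$ with
$$\|g_n-g_{n-1}\circ\pi_{n-1}\|\le2^{-n}\varepsilon\quad\text{on }K_n .$$

Let $x\in E_M$ and $n>M\ge N$. By the definition of $E_M$ and (2),
$$\|\pi_nx-\pi_{n-1}x\|\le\tfrac12d(x)\le\tfrac23d(\pi_nx),\qquad d(\pi_nx)\ge\tfrac1n.$$
Thus $\pi_nx\in K_n$, and so $\|g_n(\pi_nx)-g_{n-1}(\pi_{n-1}x)\|\le2^{-n}\varepsilon$.

It follows that $(g_n\circ\pi_n)_{n\geq M}$ converges uniformly on $E_M$. The interiors of these sets cover $\Omega$, so the limit $G$ is holomorphic on $\Omega$. Taking $M=N$ and summing gives the estimate. ∎

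### Step 3. Imitating $1/d$ in finite dimensions

**Lemma 2.** *For every nonempty compact $K\subset D_N$, there are integers $k\ge N$, $m\geq 1$ and a holomorphic $g:D_N\to\ell^p_m$ with*
$$\tfrac14<d\,\|g\|^{1/k}<2\quad\text{on }K.$$

*Proof.* Fix $a\in K$. The function $|\lambda|/d(z)$ is psh on the pseudoconvex set $D_N\times\mathbb C$. It is at most 1 on the compact set $L=\{(z,\lambda):z\in K,\ |\lambda|\le d(z)\}$ and equals 2 at $b=(a,2d(a))$. Applying (C), scaling, and taking a power, we get a holomorphic function
$$F(z,\lambda)=\sum_{r\ge0}c_r(z)\lambda^r,\qquad c_r\in\mathcal O(D_N),$$
with $|F|\le1$ on $L$ and $|F(b)|>2$.

Cauchy's estimates give $|c_r|d^r\le1$ on $K$ for all $r$. For some $r\ge1$ we have $|c_r(a)|d(a)^r>4^{-r}$, since otherwise $|F(b)|\le\sum_{r\geq0}2^{-r}=2$. For this $r$, the function $d|c_r|^{1/r}$ is at most 1 on $K$ and exceeds $1/4$ near $a$.

By compactness there are $\varphi_1,\dots,\varphi_m\in\mathcal O(D_N)$ and positive integers $r_1,\dots,r_m$ with
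$$\tfrac14<\max_j d\,|\varphi_j|^{1/r_j}\le1\quad\text{on }K.$$
Choose a common multiple $k\ge N$ of the $r_j$ with $2^k>m$, and put $g=(\varphi_j^{k/r_j})_{j=1}^m$. ∎

### Step 4. The embedding

For each $N\ge2$ there are an integer $k_N\ge N$ and a holomorphic $G_N:\Omega\to\ell^p_{m_N}$ with
$$\tfrac15\le d\,\|G_N\|^{1/k_N}\le3\quad\text{on }E_N.\tag{3}$$
This is vacuous if $E_N$ is empty. Otherwise apply Lemma 2 to $K=\{z\in X_N:d(z)\ge1/N\}$, which contains $\pi_NE_N$ by (2). The resulting inequalities are strict on a compact set. So Lemma 1, with $\varepsilon$ small enough, gives $G_N$ with
$$\tfrac14\le d(\pi_Nx)\,\|G_N(x)\|^{1/k_N}\le2\qquad(x\in E_N).$$
Now (2) yields (3).

Define
$$\boxed{\,f_N(x)=G_N(x)\otimes\big(40\,T_{N-1}(x)\big)^{\otimes k_N}.}$$
This is a holomorphic map from $\Omega$ to an admissible space $V_N$. By (3),
$$8\,\frac{\|T_{N-1}(x)\|}{d(x)}\ \le\ \|f_N(x)\|^{1/k_N}\ \le\ 120\,\frac{\|T_{N-1}(x)\|}{d(x)}\qquad(x\in E_N).\tag{4}$$

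Apply (1) with $\varepsilon=1/240$. For $N>n_0$ we have $U\subset E_N$, and (4) gives $\|f_N\|\le2^{-N}$ on $U$. Hence $f=(f_N)_{N\ge2}$ is the locally uniform limit of its finite truncations. It is therefore a holomorphic map into the admissible space $V=(\bigoplus_NV_N)_{\ell^p}$.

Given $x\in\Omega$, take the least $N$ with $x\in E_N$. Then $N\ge2$ and $\|T_{N-1}(x)\|>d(x)/4$. By (4) and (2),
$$\|f(x)\|\ge\|f_N(x)\|\ge2^{k_N}\ge N\ge1/d(x).\tag{5}$$

Let $\Gamma$ be the graph of $f$ in the admissible space $Y=X\oplus_pV$. If $(x_j,f(x_j))\to(x,v)$, then (5) keeps $d(x_j)$ bounded away from $0$. Thus $x\in\Omega$ and $v=f(x)$, so $\Gamma$ is closed.

Finally, the biholomorphism $(x,v)\mapsto(x,v-f(x))$ of $\Omega\times V$ carries $\Gamma$ onto $\Omega\times\{0\}$. So $\Gamma$ is a direct submanifold biholomorphic to $\Omega$. This proves Theorem 1. ∎

## 4. Supplement: general domination

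In [Z], the embedding is deduced from the following statement, with $p>1$ in case (L). We did not need it, but it can be recovered from (5).

**Theorem 2.** *Under the hypotheses of Theorem 1, let $u:\Omega\to\mathbb R$ be locally bounded above. Then $u\le\|h\|$ for some holomorphic map $h$ from $\Omega$ to an admissible space.*

*Proof.* Put $S_0(x)=1\in\mathbb C$ and
$$S_n(x)=(x-\pi_nx,\ f(x)/n)\in Y\qquad(n\ge1).$$
Since $S_n(x)\to0$, for each $i\ge1$ there is a largest $n=n_i(x)\geq 0$ with $\|S_n(x)\|\ge2^{-i}$. For a nonempty word $s=(s_1,\dots,s_l)$ of nonnegative integers, put
$$A_s=\{x\in\Omega:n_i(x)=s_i\text{ for all }i\le l\},\qquad w_s(x)=\prod_{i=1}^l\|S_{s_i}(x)\|^{2^{-i}}.$$
Since $\sum_{i\geq1} i2^{-i}=2$, we have $w_s\ge1/4$ on $A_s$. Call $s$ *good* if $u$ is bounded above on the possibly empty set $A_s$.

*Claim 1. Every infinite sequence $(s_1,s_2,\dots)$ has a good initial segment.*

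Otherwise choose $x_j\in A_{(s_1,\dots,s_j)}$ with $u(x_j)>j$. Then $\|S_{s_i+1}(x_j)\|<2^{-i}$ for $j\ge i$. Taking $i=1$ shows that $(f(x_j))$ is bounded. By (5), $\inf_jd(x_j)>0$, and in particular $(x_j)$ is bounded. For every $i$, the points $x_j$ with $j\geq i$ lie within $2^{-i}$ of the finite-dimensional space $X_{s_i+1}$. So $(x_j)$ is totally bounded, and a subsequence converges to a point where $d>0$. This contradicts the local upper bound on $u$ and proves the claim.

Let $\Sigma$ be the countable set of good words with no shorter good initial segment. By Claim 1, the sets $A_s$ with $s\in\Sigma$ cover $\Omega$.

*Claim 2. Every $a\in\Omega$ has a neighborhood $U$ such that $\sup_Uw_s\le1/16$ for all but finitely many $s\in\Sigma$.*

Otherwise there are distinct words $s^j\in\Sigma$ and points $x_j\to a$ with $w_{s^j}(x_j)>1/16$. The numbers $\|S_n(x_j)\|$ have a common bound $M\ge1$. Hence, whenever $s^j$ has an $i$th letter,
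$$\|S_{s^j_i}(x_j)\|^{2^{-i}}>\frac1{16M}.$$
But $S_n(x_j)\to0$ as $n,j\to\infty$. So for each fixed $i$, the letters $s^j_i$ take only finitely many values. The initial segments of the $s^j$ thus form an infinite, finitely branching tree, which has an infinite branch by König's lemma. Each initial segment of this branch is a proper initial segment of some $s^j$, so it is not good. This contradicts Claim 1 and proves Claim 2.

For the words $s=(s_1,\dots,s_l)\in\Sigma$, choose distinct positive integers $q_s$ such that $2^l$ divides $q_s$ and $u\le2^{q_s}$ on $A_s$. The holomorphic map
$$h_s(x)=8^{q_s}\bigotimes_{i=1}^lS_{s_i}(x)^{\otimes (q_s/2^{i})}$$
takes values in an admissible space and has norm $(8w_s(x))^{q_s}$. In particular, $\|h_s\|\ge u$ on $A_s$. By Claim 2, every point has a neighborhood on which $\|h_s\|\le2^{-q_s}$ for all but finitely many $s$. Thus $h=(h_s)_{s\in\Sigma}$ is holomorphic with values in the $\ell^p$-sum of these spaces, and $\|h\|\ge u$ on $\Omega$. ∎
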